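\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[The drop of the volume of a singularity]{The drop of the volume of a singularity, simultaneous modifications and smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the volume of a normal isolated singularity changes in a one-parameter deformation. For a $\Q$-Gorenstein deformation in dimension $n$ we show that the drop of the volume is a sum of volumes of $n$-dimensional stable pairs with nonzero reduced boundary. Hence it is zero or at least a constant that depends only on $n$, whatever the Gorenstein index. For surfaces the best constant is $1/462$. It follows that the volumes of smoothable $\Q$-Gorenstein isolated singularities of a fixed dimension $n\geq 3$ satisfy the descending chain condition. For an arbitrary deformation of a normal surface singularity we write the drop as a sum of four nonnegative intersection numbers. We deduce that a deformation of a non-log-canonical surface singularity keeps Wahl's invariant $-P\cdot P$ constant exactly when it is numerically $\Q$-Gorenstein and has a simultaneous log canonical modification. This removes the Gorenstein hypothesis from a theorem of Okuma.
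\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many numerical invariants of a singularity can only go down under deformation. For each of them one would like to know by how much it can go down, and what the family looks like when it stays the same. In this paper we treat both problems for the \emph{volume}. This invariant was introduced for surfaces by Wahl \cite{Wahl}, as the characteristic number $-P\cdot P$ of the link. It was extended to all dimensions by Boucksom, de Fernex and Favre \cite{BdFF} and by Fulger \cite{Fulger}.

We begin with the setup. All varieties are complex, and lc stands for log canonical. Let $(X_0,x)$ be a normal isolated singularity of dimension $n\geq 2$. A \emph{deformation} of it is a flat morphism $f\colon X\to T$ from a quasi-projective variety to a smooth curve, with normal fibers and with irreducible fiber $X_0$ over a point $0\in T$. We require that the singular locus $\Sigma$ of $f$ be finite over $T$ and meet $X_0$ only at $x$. This can always be arranged by passing to \'etale neighborhoods. We call $f$ \emph{$\Q$-Gorenstein} if $K_X$ is $\Q$-Cartier.

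Assume that $f$ is $\Q$-Gorenstein or that $n=2$. Then the volume of a point of a fiber is a nonnegative rational number, which vanishes exactly when the point is lc. Set
$$v(t):=\sum_{p\in X_t}\vol(X_t,p).$$
We will see that $v$ is constant on a punctured neighborhood of $0$. For $t$ in this neighborhood we call $\delta(f):=v(0)-v(t)$ the \emph{drop} of $f$. It follows from Ishii's work on plurigenera \cite{Ishii86,Ishii90} that $\delta(f)\geq 0$.

How small can a positive drop be? For the volume itself the corresponding question was asked in \cite{BdFF} and \cite{Fulger}, for Gorenstein singularities. Ganter \cite{Ganter} had found the bound $1/42$ for surfaces, and Zhang \cite{Zhang} proved that there is a positive bound in each dimension. Some control of the Gorenstein index is essential in these results. Indeed, the quotient by a group of order $k$ acting freely off the singular point divides the volume by $k$.

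The drop behaves differently. Our first result is the \emph{Tail Formula}. For a $\Q$-Gorenstein deformation it reads
$$\delta(f)=\sum_i\,(K_{W_i}+B_i)^n,$$
where each $(W_i,B_i)$ is a projective lc pair of dimension $n$, with $K_{W_i}+B_i$ ample and $B_i$ reduced and nonzero. The index does not appear on the right. So by a theorem of Hacon, McKernan and Xu \cite{HMX}, the possible drops satisfy the descending chain condition (DCC). In particular,
$$\delta(f)=0\quad\text{or}\quad\delta(f)\geq v_n$$
for a constant $v_n>0$ that depends only on $n$. By a theorem of Liu and Shokurov \cite{LS} we can take $v_2=1/462$, and we show that this value is attained.

This gives an obstruction to smoothing. The volumes of the $n$-dimensional isolated singularities that have a $\Q$-Gorenstein smoothing satisfy the DCC, although their indices are unbounded. For $n\geq3$ every smoothing of a $\Q$-Gorenstein isolated singularity is $\Q$-Gorenstein. So such a singularity is never smoothable if its volume lies strictly between $0$ and $v_n$.

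Now consider the second problem. For deformations of Gorenstein surface singularities, Laufer \cite{Laufer83} showed that the constancy of $K^2$ yields a simultaneous canonical modification. Okuma \cite{Okuma01,Okuma04} showed, again in the Gorenstein case, that the constancy of $-P\cdot P$ yields a simultaneous lc modification. There are related criteria for projective families in terms of global intersection numbers, due to Koll\'ar \cite[Thm.\ 5.16 and Thm.\ 5.52]{Kol23}. Tran \cite{Tran} gives a version of them for lc modifications of surfaces, under Cartier hypotheses on the family.

Wahl's invariant is defined for every normal surface singularity. To our knowledge it has been open what its constancy means when nothing is assumed about $K_X$. The difficulty is that $K_X$ cannot be pulled back, and the lc modification of $X$ may contract curves that lie on no exceptional divisor. We settle this problem. If $n=2$ and $(X_0,x)$ is not lc, then for an arbitrary deformation
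$$\delta(f)=0\iff\begin{array}{l}K_X\text{ is numerically $\Q$-Cartier, and}\\ f\text{ has a simultaneous lc modification.}\end{array}$$
The same holds for $\Q$-Gorenstein deformations in every dimension, where it is a local counterpart of the global criteria above. In both cases constancy of the volume also forces each nearby fiber to have exactly one non-lc point. We do not treat deformations with $n\geq3$ that are not $\Q$-Gorenstein.

Several ingredients of the proofs come from earlier work. The restriction of an lc modification to a divisor is from Odaka and Xu \cite{OX}. The expression of a jump as the degree of a vertical cycle is Rangachev's Excess--Degree Formula \cite[Thm.\ 2.1]{Ran}, which extends a formula of Teissier for multiplicities. The pairs $(W_i,B_i)$ are analogues of the tails in Hassett's local stable reduction of plane curves \cite{Hassett}. The use of \cite{HMX} to bound a local volume is due to Zhang \cite{Zhang}. He applies it to exceptional divisors over the singularity, whereas we apply it to vertical divisors over the total space.

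Here is the plan of the paper. In Sct.\ \ref{prelim} we define the volume and state the results we quote. In Sct.\ \ref{tails} we prove the Tail Formula. In Sct.\ \ref{surfaces} we compute the drop of an arbitrary deformation of a surface singularity. There the missing pullback of $K_X$ is replaced by a divisor that the Hodge index theorem controls. In Sct.\ \ref{control} we characterize the deformations with constant volume. In Sct.\ \ref{smoothings} we give the applications to smoothings, followed by examples that show that the bound $1/462$ is sharp and that our hypotheses are needed.

\section{Log canonical modifications and volumes}\label{prelim}

This section collects definitions and known results. Our terminology is that of \cite{KM}, and the negativity lemma is \cite[Lem.\ 3.39]{KM}.

Let $Z$ be a normal variety and let $\Delta$ be a reduced divisor on $Z$, possibly zero. Let $\pi\colon Y\to Z$ be projective and birational, with $Y$ normal and with reduced exceptional divisor $E$. One calls $\pi$ the \emph{lc modification} of $(Z,\Delta)$ if $(Y,\pi_*^{-1}\Delta+E)$ is lc and $K_Y+\pi_*^{-1}\Delta+E$ is $\pi$-ample. It is unique, and it is an isomorphism over the open set where $(Z,\Delta)$ is lc. It exists if $K_Z+\Delta$ is $\Q$-Cartier \cite[Thm.\ 1.1]{OX}. It also exists if $\dim Z\leq3$, by the log minimal model program and log abundance \cite{Sho,KMM,Fuj00}.

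Let $Z$ have dimension $n\geq2$ and isolated singularities. Assume that $K_Z$ is $\Q$-Cartier or that $n=2$. In the second case pullbacks and intersection numbers are those of Mumford. Let $p\colon Z^{\mathrm{lc}}\to Z$ be the lc modification, with reduced exceptional divisor $E_Z$. Define an exceptional $\Q$-divisor $F_Z$ by
\begin{equation}\label{defF}
K_{Z^{\mathrm{lc}}}+E_Z=p^*K_Z-F_Z.
\end{equation}
It is effective by the negativity lemma. The volume $\vol(Z,z)$ is the contribution of $p^{-1}(z)$ to the number $(K_{Z^{\mathrm{lc}}}+E_Z)^{n-1}\cdot F_Z$. This agrees with the definitions in \cite{Wahl,BdFF,Fulger} (see \cite{Zhang}). The volume is zero exactly when $(Z,z)$ is lc. Under a finite cover that is \'etale off $z$ it is multiplied by the degree \cite[Thm.\ A]{BdFF}.

For $n=2$ we will also use Wahl's description. Let $p\colon\tilde Z\to Z$ be a log resolution with reduced exceptional curve $\tilde E$. Among the $p$-nef $\Q$-divisors obtained from $K_{\tilde Z}+\tilde E$ by subtracting an effective exceptional divisor there is a largest one. It is the positive part $P$ of the relative Zariski decomposition. If $P=p^*K_Z-G_0$, then the sum of the volumes of the points of $Z$ is $-G_0^2$.

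Denote by $\mathcal V_n$ the set of all numbers $(K_W+B)^n$, where $(W,B)$ is a projective lc pair of dimension $n$, the divisor $B$ is reduced and nonzero, and $K_W+B$ is ample.

\begin{theorem}\label{global}
The following holds.
\begin{itemize}
\item[\rm(i)] {\rm(\cite[Thm.\ 1.3]{HMX})} The set $\mathcal V_n$ satisfies the DCC. In particular, it has a smallest element $v_n>0$.
\item[\rm(ii)] {\rm(\cite[Thm.\ 1.4]{LS} and \cite{AL})} We have $v_2=1/462$.
\end{itemize}
\end{theorem}

The next lemma is a standard consequence of adjunction.

\begin{lemma}\label{adjunction}
Let $(Y,\Delta)$ be an lc pair with $\Delta$ reduced. Let $V$ be a component of $\Delta$ with normalization $W$, and write $(K_Y+\Delta)|_W=K_W+B$, where $B$ is the different. Then $B$ is effective and $(W,B)$ is lc. Let $\Gamma$ be a prime divisor on $W$ and let $\eta\in V$ be the image of its generic point.
\begin{itemize}
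\item[\rm(i)] If $\eta$ lies on another component of $\Delta$, then $V$ is smooth at $\eta$ and $\Gamma$ has coefficient $1$ in $B$.
\item[\rm(ii)] If $\eta$ lies on no other component of $\Delta$ and $V$ is Cartier at $\eta$, then $\Gamma$ has coefficient $0$ or $1$ in $B$.
\end{itemize}
\end{lemma}

\begin{proof}
For the first assertion see \cite[Sct.\ 4.1]{Kol13}. The point $\eta$ has codimension $2$ in $Y$. By \cite[Thm.\ 2.31]{Kol13} the divisor $\Delta$ is either smooth or nodal at $\eta$. At a node all exceptional curves of the minimal resolution have discrepancy $-1$, so the different has coefficient $1$ on both branches. This gives (i).

In case (ii) the Cartier divisor $V$ is smooth or nodal at $\eta$, so it is Gorenstein there. Hence so is $Y$. Thus $K_Y+\Delta$ is Cartier at $\eta$, and the coefficient of $\Gamma$ is an integer.
\end{proof}

From now on $f\colon X\to T$ is a deformation as in the introduction. Note that $X$ is normal. We shrink $T$ around $0$ whenever it is convenient. In dimension at least $3$ the $\Q$-Gorenstein condition can be checked on the fibers.

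\begin{proposition}\label{Lefschetz}
Suppose $n\geq3$. If $X_0$ and the generic fiber of $f$ are $\Q$-Gorenstein, then so is $f$.
\end{proposition}

\begin{proof}
Let $U$ and $U_0$ be the punctured spectra of $\mathcal O_{X,x}$ and $\mathcal O_{X_0,x}$. The first ring is normal of dimension at least $4$, and the second has depth at least $2$. Under these hypotheses $\mathrm{Pic}(U)\to\mathrm{Pic}(U_0)$ is injective, by a theorem of Bhatt and de Jong \cite[Thm.\ 0.1]{BdJ}. Choose $r>0$ such that $rK$ is Cartier on $X_0$ and on the generic fiber. Then $\mathcal O_X(rK_X)$ is invertible on $U$ and trivial on $U_0$. So it is trivial on $U$, and $rK_X$ is Cartier at $x$. As $\Sigma$ is finite over $T$, it is Cartier everywhere after $T$ is shrunk.
\end{proof}

We will use conservation of number in the following form. Let $Y\to X$ be projective and an isomorphism over $X-\Sigma$, with $Y$ a normal variety. Let $D_1,\dots,D_{n-1}$ and $F$ be $\Q$-Cartier $\Q$-divisors on $Y$, with $F$ exceptional. Then $\Supp F$ is proper over $T$. So by \cite[Thm.\ 2.4 and Prp.\ 10.2]{Ful},
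\begin{equation}\label{conservation}
D_1\cdots D_{n-1}\cdot F\cdot[Y_t]\quad\text{is independent of }t\in T.
\end{equation}

\section{The Tail Formula}\label{tails}

In this section we compute the drop of a $\Q$-Gorenstein deformation and deduce the lower bound.

Suppose that the lc modification $\pi\colon Y\to X$ of the pair $(X,X_0)$ exists. It is an isomorphism over $X-\Sigma$. Let $S$ be the strict transform of $X_0$ and let $E$ be the reduced exceptional divisor. After shrinking $T$, each component of $E$ either dominates $T$ or is contracted to $x$. We call the latter components \emph{vertical}. By generic smoothness, applied to a log resolution of $(Y,E)$, we may also assume that $Y_t\to X_t$ is the lc modification for all $t\neq0$, with reduced exceptional divisor $E_t$ and with $(K_Y+E)|_{Y_t}=K_{Y_t}+E_t$.

The special fiber is described by the following lemma (cf.\ the proof of \cite[Cor.\ 1.2]{OX}).

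\begin{lemma}\label{restriction}
Assume $\Exc(\pi)=E$. Let $S^\nu$ be the normalization of $S$ and write $(K_Y+S+E)|_{S^\nu}=K_{S^\nu}+B$. Then $S^\nu\to X_0$ is the lc modification, and $B$ is its reduced exceptional divisor.
\end{lemma}

\begin{proof}
The pair $(S^\nu,B)$ is lc, and $K_{S^\nu}+B$ is ample over $X_0$. The divisor $B$ is exceptional, because $f$ is smooth along $X_0-\{x\}$. Conversely, an exceptional prime divisor of $S^\nu\to X_0$ maps into $\Exc(\pi)=E$. So it has coefficient $1$ in $B$ by Lem.\ \ref{adjunction} (i).
\end{proof}

\begin{theorem}[Tail Formula]\label{tail}
Let $f$ be a $\Q$-Gorenstein deformation. Then there are finitely many, possibly zero, projective lc pairs $(W_i,B_i)$ of dimension $n$, with $K_{W_i}+B_i$ ample and $B_i$ reduced and nonzero, such that
$$v(0)-v(t)=\sum_i\,(K_{W_i}+B_i)^n$$
for all $t\neq0$ near $0$. Furthermore, $\Exc(\pi)=E$, and $\delta(f)=0$ if and only if $E$ has no vertical components.
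\end{theorem}

\begin{proof}
The modification $\pi$ exists because $K_X+X_0$ is $\Q$-Cartier. Set $D:=K_Y+S+E$ and write
$$D=\pi^*(K_X+X_0)-F.$$
Then $F$ is exceptional and $-F$ is $\pi$-ample. So $F$ is effective by the negativity lemma. Every curve contracted by $\pi$ has negative intersection with $F$, and thus lies in $\Supp F$. Hence $\Exc(\pi)=\Supp F=E$.

\smallskip
\emph{The vertical cycle.} We first carry out the excess--degree computation of \cite[Thm.\ 2.1]{Ran} for the divisor $F$. Write $[Y_0]=S+\sum m_iV_i$, where the $V_i$ are the vertical components of $E$.

For $t\neq0$ the restriction of $F$ to $Y_t$ is the divisor $F_{X_t}$ of (\ref{defF}). So $D^{n-1}\cdot F\cdot[Y_t]=v(t)$. By Lem.\ \ref{restriction} the variety $S^\nu$ is the lc modification of $X_0$. The divisors $F|_{S^\nu}$ and $F_{X_0}$ are both exceptional, and both are numerically equivalent to $-D|_{S^\nu}$ over $X_0$. So they are equal, and $D^{n-1}\cdot F\cdot S=v(0)$. Finally, $F|_{V_i}\equiv-D|_{V_i}$, because $V_i$ is contracted to a point. Now (\ref{conservation}) gives
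\begin{equation}\label{vertical}
v(0)-v(t)=\sum_i m_i\,D^n\cdot V_i.
\end{equation}
As $D$ is ample on each $V_i$, the drop vanishes if and only if there are no $V_i$.

\smallskip
\emph{Base change.} Next we reduce to the case in which all $m_i$ equal $1$. Let $e$ be a common multiple of the $m_i$. Let $T'\to T$ be obtained by taking an $e$th root of a local parameter that vanishes only at $0$. The deformation $X':=X\times_TT'\to T'$ is $\Q$-Gorenstein and has the same drop as $f$.

Let $Y'$ be the normalization of $Y\times_TT'$. The finite map $g\colon Y'\to Y$ is \'etale off $Y_0$, and the support of $Y_0$ lies in $S+E$. Hence
$$K_{Y'}+g^{-1}(S+E)_{\mathrm{red}}=g^*D.$$
The pair on the left is lc by \cite[Prp.\ 5.20]{KM}, and $g^*D$ is ample over $X'$. Its boundary consists of the strict transform of $X'_0$ and all divisors that are exceptional over $X'$. So $Y'$ is the lc modification of $(X',X'_0)$. Since $m_i$ divides $e$, the ramification index of $g$ over $V_i$ is $e/m_i$. So all components of $Y'_0$ have multiplicity $1$. We replace $f$ by this base change.

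\smallskip
\emph{The tails.} Let $W_i$ be the normalization of $V_i$ and write $D|_{W_i}=K_{W_i}+B_i$. Then $(W_i,B_i)$ is a projective lc pair with $K_{W_i}+B_i$ ample, and (\ref{vertical}) becomes the stated formula. Away from the other components of $S+E$, the divisor $V_i$ coincides with the Cartier divisor $Y_0$. So $B_i$ is reduced by Lem.\ \ref{adjunction}.

Suppose $B_i=0$. By Lem.\ \ref{adjunction} (i), the other components of $S+E$ meet $V_i$ in a subset of codimension at least $2$ in $V_i$. A general complete intersection curve $C\subset V_i$ misses this subset. In a neighborhood of $C$ the divisor $F$ is then a multiple of $Y_0$. Hence $F\cdot C=0$, which contradicts the $\pi$-ampleness of $-F$.
\end{proof}

\begin{corollary}\label{gap}
The drops of all $\Q$-Gorenstein deformations of $n$-dimensional normal isolated singularities form a set that satisfies the DCC. Each nonzero drop is at least $v_n$. For $n=2$ each nonzero drop is at least $1/462$.
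\end{corollary}

\begin{proof}
By Thm.\ \ref{tail} each drop is a finite sum of elements of $\mathcal V_n$. A sum that is at most $c$ has at most $c/v_n$ terms. The sums of a bounded number of elements of a DCC set again form a DCC set. So the claims follow from Thm.\ \ref{global}.
\end{proof}

\section{Arbitrary deformations of surface singularities}\label{surfaces}

In this section $n=2$, and we make no assumption on $K_X$ or on $K_{X_0}$. We construct a substitute $N$ for the pullback of $K_X$ and use it to compute the drop.

Take a log resolution of $(X,X_0)$ that is an isomorphism over $X-\Sigma$. Use as boundary the strict transform of $X_0$ plus the reduced exceptional divisor, and run the log minimal model program over $X$. The result is a projective birational morphism $\rho\colon\hat Y\to X$ that is an isomorphism over $X-\Sigma$. Let $\hat S$ be the strict transform of $X_0$ and let $\hat E$ be the reduced exceptional divisor. Then $\hat Y$ is $\Q$-factorial, $(\hat Y,\hat S+\hat E)$ is dlt, and
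$$D:=K_{\hat Y}+\hat S+\hat E$$
is $\rho$-nef. In particular, $\hat S$ and the components of $\hat E$ are normal. By log abundance $D$ is semiample over $X$. It defines a birational morphism $\sigma\colon\hat Y\to Y$ onto the lc modification of $(X,X_0)$, and $D=\sigma^*(K_Y+S+E)$. Write
$$[\hat Y_0]=\hat S+V,\qquad V=\sum_j m_jV_j.$$

On the generic fiber of $\hat Y\to T$ there is a unique exceptional $\Q$-divisor that is numerically equivalent to $-D$ over $X$. It is effective. Denote its closure by $F^h$. After shrinking $T$, for each $t\neq0$ the divisor $F_t:=F^h|_{\hat Y_t}$ is the pullback of $F_{X_t}$. So $(D+F^h)|_{\hat Y_t}$ is numerically trivial over $X_t$, and $v(t)=-F_t^2$.

In general no vertical correction makes $D+F^h$ numerically trivial over $x$. We ask for less. Fix a very ample divisor $H$ on $\hat Y$.

\begin{lemma}\label{correction}
There is an effective $\Q$-divisor $F^v$, supported on $V$, such that $(D+F^h+F^v)\cdot H\cdot V_j=0$ for all $j$.
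\end{lemma}

\begin{proof}
Take $H$ to be a general hyperplane section. It is a normal surface, and $\rho$ maps it birationally onto its image. The $V_j$ cut on $H$ distinct irreducible curves, which are contracted by $\rho$. So the matrix $(H\cdot V_i\cdot V_j)$ is negative definite, and the equations have a unique solution $F^v$. We have $(D+F^h)\cdot H\cdot V_j\geq0$, because $D$ is $\rho$-nef and $F^h$ is effective without vertical components. Hence $F^v\cdot H\cdot V_j\leq0$ for all $j$. The off-diagonal entries of the matrix are nonnegative, so this forces $F^v\geq0$.
\end{proof}

Set $F:=F^h+F^v$ and $N:=D+F$. Let $q\colon\tilde S\to\hat S$ be a resolution such that the composition $p\colon\tilde S\to X_0$ is a log resolution. Let $\tilde E$ be the reduced exceptional curve of $p$, and let $P$ be the positive part of $K_{\tilde S}+\tilde E$. Define $p$-exceptional $\Q$-divisors $G_0$, $G$, $A$ and $R$ by
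$$P=p^*K_{X_0}-G_0,\qquad q^*(D|_{\hat S})=p^*K_{X_0}-G,$$
$$A:=q^*(F|_{\hat S}),\qquad R:=G-G_0.$$
Recall that $v(0)=-G_0^2$.

\begin{theorem}\label{four terms}
For all $t\neq0$ near $0$ we have
$$v(0)-v(t)=D^2\cdot V+\bigl(-N^2\cdot V\bigr)+\bigl(-(G_0-A)^2\bigr)+2A\cdot R.$$
Each of the four terms is nonnegative.
\end{theorem}

\begin{proof}
Apply (\ref{conservation}) to $(N+D)\cdot F\cdot[\hat Y_t]$. For $t\neq0$ this number is $-F_t^2=v(t)$. Consider $t=0$. The pullback of $N+D$ to $\tilde S$ is numerically equivalent to $A-2G$ over $X_0$. Also, $(N+D)\cdot F=N^2-D^2$. Therefore
$$v(t)=A\cdot(A-2G)+(N^2-D^2)\cdot V.$$
Subtract this from $v(0)=-G_0^2$ and substitute $G=G_0+R$. The formula follows.

The first term is nonnegative because $D$ is $\rho$-nef. By Lem.\ \ref{correction}, on the projective surface $V_j$ the class of $N$ is orthogonal to the ample class $H$. So $N^2\cdot V_j\leq0$ by the Hodge index theorem, which takes care of the second term. The third term is nonnegative because the intersection form on the $p$-exceptional curves is negative definite.

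Consider the last term. Write $D|_{\hat S}=K_{\hat S}+B$ and $q^*(D|_{\hat S})=K_{\tilde S}+\tilde B$. The divisor $\tilde B$ is $p$-exceptional, and $\tilde B\leq\tilde E$ because $(\hat S,B)$ is lc. As $K_{\tilde S}+\tilde B$ is $p$-nef, the maximality of $P$ gives $K_{\tilde S}+\tilde B\leq P\leq K_{\tilde S}+\tilde E$. In other words,
\begin{equation}\label{R}
0\leq R\leq\tilde E-\tilde B.
\end{equation}
So $q_*R$ is effective and has no component in $\lfloor B\rfloor$. On the other hand, $F|_{\hat S}$ is effective and supported on $\hat E\cap\hat S$. By Lem.\ \ref{adjunction} (i) all of its components lie in $\lfloor B\rfloor$. Hence $A\cdot R=F|_{\hat S}\cdot q_*R\geq0$.
\end{proof}

We say that $K_X$ is \emph{numerically $\Q$-Cartier} if, on a $\Q$-factorial projective birational model of $X$, the canonical divisor is numerically equivalent over $X$ to an exceptional $\Q$-divisor. By the negativity lemma this does not depend on the model.

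\begin{proposition}\label{equality}
Assume that $(X_0,x)$ is not lc and that $\delta(f)=0$. Then $K_X$ is numerically $\Q$-Cartier, $E$ has no vertical components, and $\Exc(\pi)=E$.
\end{proposition}

\begin{proof}
All four terms in Thm.\ \ref{four terms} vanish. From the first we get $D^2\cdot V_j=0$ for all $j$. So $\sigma$ contracts every $V_j$, and $E$ has no vertical components. From the second term and the Hodge index theorem we get $N|_{V_j}\equiv0$ for all $j$.

From the third term we get $A=G_0$. Since $(X_0,x)$ is not lc, $G_0\neq0$. As $G_0$ is effective, $-G_0$ is $p$-nef and $p^{-1}(x)$ is connected, the support of $G_0$ contains $p^{-1}(x)$. So every exceptional curve of $\hat S\to X_0$ is a component of $q_*A=F|_{\hat S}$, and hence of $\lfloor B\rfloor$. By (\ref{R}) this gives $q_*R=0$. But $R=G-A$ is numerically equivalent to $-q^*(N|_{\hat S})$ over $X_0$. Thus $R$ is $q$-exceptional and numerically trivial over $\hat S$, so $R=0$. Therefore $N|_{\hat S}$ is numerically trivial over $X_0$.

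Every curve in $\rho^{-1}(x)$ lies on $\hat S$ or on some $V_j$. On the other fibers $N$ is numerically trivial over $X$ by construction. So $N$ is numerically trivial over $X$. Now $N=K_{\hat Y}+\hat S+\hat E+F$, and $\hat S$ is numerically equivalent to $-V$ over $X$. Hence $K_X$ is numerically $\Q$-Cartier.

Finally, suppose that $\pi$ contracts a curve $C$ that is not contained in $E$. The divisor $F=N-D$ is numerically trivial over $Y$, and it is $\sigma$-exceptional over $Y-E$. So it is zero over $Y-E$ by the negativity lemma. Choose a curve $\hat C\subset\hat Y$ that maps onto $C$. Then $\hat C\not\subset\Supp F$, so
$$0\leq F\cdot\hat C=-D\cdot\hat C<0.$$
This contradiction proves that $\Exc(\pi)=E$.
\end{proof}

\section{Numerical control of simultaneous log canonical modifications}\label{control}

In this section we combine the two formulas for the drop to characterize the deformations with constant volume.

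\begin{definition}
Let $Y\to X$ be projective and birational, with $Y$ normal and with reduced exceptional divisor $E$. We call it a \emph{simultaneous lc modification} of $f$ if $K_Y+E$ is $\Q$-Cartier and, for every $t$, the morphism $Y_t\to X_t$ is the lc modification and $(K_Y+E)|_{Y_t}=K_{Y_t}+E_{X_t}$.
\end{definition}

\begin{theorem}\label{criterion}
Let $f$ be a deformation of a normal isolated singularity $(X_0,x)$ that is not lc. Assume that $n=2$ or that $f$ is $\Q$-Gorenstein. After shrinking $T$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $v(t)$ is constant;
\item[\rm(ii)] $K_X$ is numerically $\Q$-Cartier and $f$ has a simultaneous lc modification.
\end{itemize}
If they hold, then each fiber has exactly one non-lc point, and these points form a section of $f$.
\end{theorem}

\begin{proof}
Assume (i). Let $\pi\colon Y\to X$ be the lc modification of $(X,X_0)$. By Thm.\ \ref{tail} or Prp.\ \ref{equality}, the divisor $K_X$ is numerically $\Q$-Cartier, $Y_0=S$, and $\Exc(\pi)=E$.

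We claim that $Y_0$ is normal. Since $Y_0$ is a fiber and $(Y,Y_0+E)$ is lc, $Y_0$ satisfies Serre's condition $S_2$ by \cite[Thm.\ 2.3]{Kol23}. Off $E$ it is isomorphic to an open subset of $X_0$. At the generic points of $E\cap Y_0$ it is smooth by Lem.\ \ref{adjunction} (i). This proves the claim. By Lem.\ \ref{restriction}, $\pi$ is a simultaneous lc modification. So (ii) holds.

Next we prove the last assertion. The reduced scheme $E\cup Y_0$ is a union of lc centers of $(Y,Y_0+E)$. So it is seminormal by \cite[Thm.\ 9.1]{Fuj11}. Let $E_0:=E\cap Y_0$ be the scheme-theoretic intersection. The extension
$$\mathcal O_{E\cup Y_0}=\mathcal O_E\times_{\mathcal O_{E_0}}\mathcal O_{Y_0}\subset\mathcal O_E\times_{\mathcal O_{(E_0)_{\mathrm{red}}}}\mathcal O_{Y_0}$$
is finite, and it induces a bijection on points and isomorphisms on residue fields. By seminormality it is an equality. Hence $E_0$ is reduced.

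The scheme $E_0$ is nonempty because $(X_0,x)$ is not lc. Its support is $\pi^{-1}(x)$, which is connected. So $h^0(\mathcal O_{E_0})=1$. The morphism $E\to T$ is proper, and it is flat because $E$ is reduced and has no vertical components. By semicontinuity $E_t$ is nonempty and connected for $t$ near $0$. The finite set $\pi(E_t)$ is the set of non-lc points of $X_t$, so there is exactly one such point. Thus $\pi(E)\to T$ is finite of degree $1$, and hence an isomorphism.

Conversely, assume (ii), and let $Y\to X$ be a simultaneous lc modification. It is an isomorphism over $X-\Sigma$. Choose a resolution $Y'\to Y$ that is an isomorphism over $X-\Sigma$, and let $D$ be the pullback of $K_Y+E$. As $K_X$ is numerically $\Q$-Cartier, there is a $\Q$-divisor $F$ on $Y'$, exceptional over $X$, such that $D+F$ is numerically trivial over $X$.

Fix any $t\in T$ and let $S_t\subset Y'_t$ be the strict transform of $X_t$. On the normalization of $S_t$ the divisor $F$ restricts to the pullback of $F_{X_t}$, since both are exceptional and numerically equivalent to $-D$. So $D^{n-1}\cdot F\cdot S_t=v(t)$. Any other component $V'$ of $Y'_t$ is exceptional over $Y$ and is contracted to a point of $X$. So $D^{n-1}\cdot F\cdot V'=-D^n\cdot V'=0$. Hence $D^{n-1}\cdot F\cdot[Y'_t]=v(t)$, and (i) follows from (\ref{conservation}).
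\end{proof}

Because the non-lc point cannot split, the bound of Cor.\ \ref{gap} also holds for the individual singular points of the nearby fibers.

\begin{corollary}\label{adjacent}
Let $f$ be a $\Q$-Gorenstein deformation of a singularity $(X_0,x)$ that is not lc. Let $p$ be a non-lc point of $X_t$, where $t\neq0$ is near $0$. Then
$$\vol(X_t,p)=\vol(X_0,x)\quad\text{or}\quad\vol(X_t,p)\leq\vol(X_0,x)-v_n.$$
\end{corollary}

\begin{proof}
If $\delta(f)=0$, then $p$ is the only non-lc point of $X_t$ by Thm.\ \ref{criterion}, and we have equality. Otherwise $\vol(X_t,p)\leq v(t)\leq v(0)-v_n$ by Cor.\ \ref{gap}.
\end{proof}

\section{Smoothings and examples}\label{smoothings}

In this section we apply the Tail Formula to smoothings. We finish with four examples.

\begin{theorem}\label{smoothable}
Fix $n\geq2$. The following holds.
\begin{itemize}
\item[\rm(i)] Consider the $n$-dimensional normal isolated singularities that have a $\Q$-Gorenstein deformation with lc general fiber. Their volumes satisfy the DCC, and each is $0$ or at least $v_n$.
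\item[\rm(ii)] If $n\geq3$, the same is true for the volumes of all smoothable $\Q$-Gorenstein normal isolated singularities of dimension $n$.
\item[\rm(iii)] If $0<\vol(X_0,x)<v_n$, then every $\Q$-Gorenstein deformation of $(X_0,x)$ has constant volume and has a simultaneous lc modification.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i) we have $\vol(X_0,x)=\delta(f)$, so Cor.\ \ref{gap} applies. Part (ii) follows from (i) and Prp.\ \ref{Lefschetz}. In case (iii) we have $\delta(f)\leq\vol(X_0,x)<v_n$. So $\delta(f)=0$ by Cor.\ \ref{gap}, and we conclude by Thm.\ \ref{criterion}.
\end{proof}

\begin{example}
The singularities in Thm.\ \ref{smoothable} (i) and (ii) have unbounded index. Let $d>n+1$, and let $\mu_d$ act by scalars on the fibers of $z_0^d+\dots+z_n^d=t$. The action is free off the origin. So the quotient is a $\Q$-Gorenstein smoothing. Its special fiber has volume $(d-n-1)^n$ and index $d/\gcd(d,n+1)$.
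\end{example}

\begin{example}\label{sharp}
The bound $1/462$ in Cor.\ \ref{gap} is attained. Let $Z\subset\C^3$ be given by $a^2+b^3+c^7=0$. Its lc modification is the blowup with weights $(21,14,6)$. Here $F_Z=E_Z$ and $E_Z^2=-1/42$, so $\vol(Z,0)=1/42$. For $k$ prime to $42$, let $\mu_k$ act on $\C^3$ with the same weights. The action is free off the origin, so $Z_k:=Z/\mu_k$ has volume $1/(42k)$.

Take $k=11$, and let $\mu_{11}$ act trivially on the parameter $t$. Since $14+6\equiv42\pmod{11}$, the group preserves the hypersurface
$$a^2+b^3+c^7+t\,bc=0.$$
It acts freely off the $t$-axis. So the quotient is a $\Q$-Gorenstein family with special fiber $Z_{11}$.

Let $t\neq0$. At a singular point of the fiber of the hypersurface we have $a=0$ and $3b^3=7c^7=-t\,bc$. Substituting in the equation gives $bc=0$, and then $b=c=0$. So the origin is the only singular point, and it is of type $A_1$. Its quotient by $\mu_{11}$ is lc. Hence
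$$\delta(f)=\vol(Z_{11},0)=1/462.$$
The equation is adapted from Esser and Totaro \cite{ET}, who realize a pair of volume $1/462$ on a hypersurface of degree $42$ in $\mathbb P(21,14,6,11)$.
\end{example}

\begin{example}
There is no lower bound without the $\Q$-Gorenstein hypothesis. The singularity $Z$ of Ex.\ \ref{sharp} has geometric genus $1$, and a generator of $\omega_Z$ has weight $21+14+6-42=-1$. For $k>1$ this generator is not $\mu_k$-invariant. So $Z_k$ has geometric genus $0$, that is, it is rational. Rational surface singularities are smoothable \cite{Artin}. A smoothing of $Z_k$ has drop $1/(42k)$, which tends to $0$. By contrast, for $k\geq13$ every $\Q$-Gorenstein deformation of $Z_k$ has constant volume, by Thm.\ \ref{smoothable} (iii).
\end{example}

\begin{example}
In Thm.\ \ref{criterion} the singularity must be assumed not lc. The cone over $\mathbb P^1\times\mathbb P^1$, embedded by $\mathcal O(1,2)$, is the total space of a smoothing of the cone over the rational normal quartic. All volumes are zero. But the canonical class of $\mathbb P^1\times\mathbb P^1$ is not proportional to the polarization, so $K_X$ is not numerically $\Q$-Cartier.

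The condition on $K_X$ in Thm.\ \ref{criterion} (ii) cannot be omitted either. Consider a resolution graph of smooth rational curves in which two curves $C_1$ and $C_2$, of self-intersections $-3$ and $-4$, meet in one point, and each of them meets two further $(-3)$-curves. The corresponding singularity is rational. Its resolution has a deformation that keeps the four outer curves and smooths $C_1+C_2$ to a $(-5)$-curve \cite{Laufer79}. This deformation blows down to one of the singularity \cite{Artin}. Contracting the four families of outer curves gives a simultaneous lc modification.

On its special fiber we have $C_1^2=-7/3$, $C_2^2=-10/3$ and $C_1\cdot C_2=1$, and $K+E$ has degree $1/3$ on each $C_i$. So $F_{X_0}=\frac{13}{61}C_1+\frac{10}{61}C_2$ and $v(0)=23/183$. On the general fiber the exceptional curve has self-intersection $-11/3$, and $K+E$ has degree $2/3$ on it. So $v(t)=4/33$, and $\delta(f)=3/671>0$.
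\end{example}

\end{document}
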